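# A Short Analysis of Threshold Greedy for Non-Submodular, Monotonic Functions on the Integer Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Kuhnle, Smith, Crawford and Thai (2018) gave two algorithms, ThresholdGreedy and FastGreedy, that maximize a monotonic lattice function under a cardinality constraint with polynomially many queries. We give a shorter, self-contained proof of their main theorems, in which both ratios follow from one inequality between the threshold and the distance to the optimal value. The proof also yields more. For the unchanged ThresholdGreedy, the exponent improves from $\kappa\gamma_d\gamma_s$ to $\kappa\gamma_d$, so the submodularity ratio drops out of the guarantee.

## 1 Introduction

In many allocation problems, an item can be funded at several levels, and its marginal value may rise as other items are funded. Such problems call for objectives on the integer lattice that need not be submodular. Let $S$ be a set of size $n$, let $k\ge1$ be an integer, and let $\mathbf b\in(\mathbb N\cup\{\infty\})^S$. Let $f$ be a monotonic real function on $\{\mathbf w\in\mathbb N^S:\mathbf w\le\mathbf b\}$ with $f(\mathbf 0)=0$, given by a value oracle. The problem is

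$$\max\{f(\mathbf w):\ \mathbf w\le\mathbf b,\ \|\mathbf w\|_1\le k\}.\tag{MCC}$$

Kuhnle et al. (2018) measure non-submodularity by the diminishing-return (DR) ratio $\gamma_d$ and the submodularity ratio $\gamma_s$, both in $[0,1]$. For parameters $\kappa,\delta,\varepsilon\in(0,1)$, their two main theorems are as follows.

- ThresholdGreedy has ratio $1-e^{-\kappa\gamma_d\gamma_s}-\varepsilon$ and makes $O(n\log k\,\log_\kappa(\varepsilon^2/k))$ queries.
- If $\gamma_d\ge\varepsilon$, FastGreedy has ratio $1-e^{-\kappa\beta^*\gamma_s}-\varepsilon$ and makes $O\big((\log_\delta\gamma_d\log_\kappa\gamma_d+\log_\kappa(\varepsilon^2/k))\,n\log k\big)$ queries. The number $\beta^*$ is defined in Section 4.2.

We prove both statements for the same algorithms. Our contributions are the following.

- **One ratio argument for both algorithms.** The original proofs each introduce a modified algorithm that exhausts the budget, analyze it, and compare its output with the true output. We credit the unspent budget to the last threshold instead (Lemma 2). This removes the modified algorithms, both comparison claims and the separate case $\gamma_d<\varepsilon$. The additive loss becomes $\varepsilon^2$.
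- **One parameter for ThresholdGreedy.** The original proof uses $\gamma_d$ to bound the marginal gains at the current solution, and then uses $\gamma_s$ to reach the optimum. We apply $\gamma_d$ along the whole path to the optimum, which makes the second step unnecessary. The ratio becomes $1-e^{-\kappa\gamma_d}-\varepsilon^2$ (Theorem 1), and this is tight as $\kappa\to1$ and $\varepsilon\to0$ (Appendix A).
- **A direct query count for FastGreedy.** A product of ratios of consecutive gains (Lemma 3) replaces the original iterative deletion of subsequences.

## 2 Related Work

**Threshold greedy and lattice optimization.** Decreasing thresholds are due to Badanidiyuru and Vondrák (2014). Soma and Yoshida (2018) combined them with binary search for DR-submodular lattice functions. The closest work to ours is Kuhnle et al. (2018), whose proofs are the only ones we know of the two theorems above. The algorithms, the notion of a pivot, and the observation that $\beta$ decreases only while it exceeds $\gamma_d$ are all theirs. We reprove every fact that we use.

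**Analyses of greedy algorithms.** Geometric decay of the gap to the optimum goes back to Nemhauser, Wolsey and Fisher (1978). Neagu, Pemmaraju and Adhikari (2026) survey and extend its use for batches of elements. For submodular objectives, Soma and Yoshida (2018) handle unspent budget with a modified algorithm, and Li, Feldman, Kazemi and Karbasi (2022) treat it as a second case. Both analyze each update by averaging over the optimal elements, whereas we need one inequality per threshold. Our treatment of unspent budget is a variant of padding with dummy elements, a device used for example by Buchbinder, Feldman, Naor and Schwartz (2014).

**Non-submodular set functions.** The DR ratio comes from Lehmann, Lehmann and Nisan (2006). The submodularity ratio comes from Das and Kempe (2011), who proved the ratio $1-e^{-\gamma_s}$ for the standard greedy algorithm. The telescoping sum in our proof of Theorem 1 is the one commonly used to show $\gamma_d\le\gamma_s$ (Bogunovic, Zhao and Cevher, 2018; Kuhnle et al., 2018). Under the name *generic submodularity ratio*, $\gamma_d$ has also been used for greedy and threshold algorithms on sets (Nong et al., 2019; Liu and Hu, 2022). We cite these last two papers from memory and claim no priority for the exponent $\gamma_d$ in the case of set functions.

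## 3 Non-Submodularity on the Lattice

**Notations.** The unit vector of $s\in S$ is $\mathbf s$, and $\vee$ is the coordinate-wise maximum. We write $\Delta_{\mathbf w}(\mathbf v)=f(\mathbf v+\mathbf w)-f(\mathbf v)$. Fix an optimal solution $\mathbf\Omega$, and define the *gap* of $\mathbf g$ by

$$D(\mathbf g)=f(\mathbf\Omega)-f(\mathbf g).$$

The gap of a feasible vector is non-negative. Monotonicity and the feasibility of $\mathbf\Omega$ give

$$D(\mathbf g)\le f(\mathbf g\vee\mathbf\Omega)-f(\mathbf g),\qquad \|(\mathbf g\vee\mathbf\Omega)-\mathbf g\|_1\le k.\tag{1}$$

**Definition 1.** The *DR ratio* $\gamma_d$ is the largest number in $[0,1]$ such that $\gamma_d\Delta_{\mathbf s}(\mathbf w)\le\Delta_{\mathbf s}(\mathbf v)$ whenever $\mathbf v\le\mathbf w$ and $\mathbf w+\mathbf s\le\mathbf b$.

**Definition 2.** The *submodularity ratio* $\gamma_s$ is the largest number in $[0,1]$ such that, whenever $\mathbf v\le\mathbf w\le\mathbf b$,

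$$\gamma_s\big(f(\mathbf w)-f(\mathbf v)\big)\le\sum_{s:\,\mathbf w_s>\mathbf v_s}(\mathbf w_s-\mathbf v_s)\,\Delta_{\mathbf s}(\mathbf v).$$

**Conventions.** Discard coordinates with $\mathbf b_s=0$. Then $M=\max_s f(\mathbf s)$ satisfies $M\le f(\mathbf\Omega)$. We assume $M>0$: otherwise the definitions give $\gamma_df(\mathbf\Omega)=\gamma_sf(\mathbf\Omega)=0$, and returning $\mathbf 0$ meets every ratio below. In $O(\cdot)$ bounds, $\log k$ and $\log_\kappa(\varepsilon^2/k)$ are read as at least $1$.

## 4 Algorithms

### 4.1 The ThresholdGreedy Algorithm

**Description.** Both algorithms start from $\mathbf g=\mathbf 0$ and make a sequence of passes. They differ only in how they choose the thresholds.

> **Pass$(\tau)$.** For each $s\in S$ in turn, compute the pivot $l$ described below and set $\mathbf g\leftarrow\mathbf g+l\mathbf s$. As soon as $\|\mathbf g\|_1=k$, stop the whole algorithm and return $\mathbf g$.

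> **Algorithm 1 (ThresholdGreedy).** Run Pass$(\tau)$ for $\tau=M,\kappa M,\kappa^2M,\dots$, as long as $\tau\ge\kappa\varepsilon^2M/k$. Return $\mathbf g$.

We write $\tau_j$ for the threshold of pass $j$ and $\mathbf g^j$ for the solution after it, with $\mathbf g^0=\mathbf 0$. The number of passes is $T$.

**Pivot.** Let $l_{\max}=\min\{\mathbf b_s-\mathbf g_s,\ k-\|\mathbf g\|_1\}$. Call $l$ *good* if $\Delta_{l\mathbf s}(\mathbf g)\ge l\tau$, and *bad* otherwise. Note that $0$ is good.

If $l_{\max}$ is good, it is the pivot. Otherwise, if $1$ is bad, the pivot is $0$. Otherwise, bisect $[1,l_{\max}]$, keeping the left end good and the right end bad, until the ends are adjacent. The pivot is then the left end.

Thus $O(\log k)$ queries produce a good $l$ such that $l=l_{\max}$ or $l+1$ is bad. Subtracting the inequalities for $l$ and $l+1$ shows that

$$l=l_{\max}\qquad\text{or}\qquad\Delta_{\mathbf s}(\mathbf g+l\mathbf s)<\tau.\tag{2}$$

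A pass makes $O(n\log k)$ queries and keeps $\mathbf g$ feasible.

**Lemma 1.** *Every pass $j$ satisfies the following.*

*(a) $f(\mathbf g^j)-f(\mathbf g^{j-1})\ge\tau_j\|\mathbf g^j-\mathbf g^{j-1}\|_1$.*

*(b) If $\|\mathbf g^j\|_1<k$, then $\gamma_d\Delta_{\mathbf s}(\mathbf w)\le\tau_j$ whenever $\mathbf w\ge\mathbf g^j$ and $\mathbf w+\mathbf s\le\mathbf b$.*

*Proof.* Part (a) holds because every pivot is good. For (b), let $\mathbf h\le\mathbf g^j\le\mathbf w$ be the solution just after pass $j$ treats $s$. Since $\mathbf h_s<\mathbf b_s$ and $\|\mathbf h\|_1<k$, the pivot was not $l_{\max}$. Definition 1 and (2) give $\gamma_d\Delta_{\mathbf s}(\mathbf w)\le\Delta_{\mathbf s}(\mathbf h)<\tau_j$. ∎

**Performance ratio.** The next lemma serves both algorithms.

**Lemma 2.** *Let $c\ge0$, and suppose that*

*(i) $c\,D(\mathbf g^{j-1})\le k\tau_j$ for $j=1,\dots,T$;*

*(ii) $\|\mathbf g^T\|_1=k$ or $\tau_T\le\varepsilon^2M/k$.*

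*Then $f(\mathbf g^T)\ge(1-e^{-c}-\varepsilon^2)f(\mathbf\Omega)$.*

*Proof.* Let $r=k-\|\mathbf g^T\|_1$. We credit the last pass with these $r$ unspent units, each of gain $\tau_T$. That is, put $L_j=\|\mathbf g^j-\mathbf g^{j-1}\|_1$ and $D_j=D(\mathbf g^j)$, except that $L_T$ is increased by $r$ and $D_T$ is decreased by $r\tau_T$. Then $\sum_jL_j=k$. For each $j\le T$, Lemma 1(a), hypothesis (i) and $D_{j-1}\ge0$ give

$$D_j\ \le\ D_{j-1}-L_j\tau_j\ \le\ (1-cL_j/k)\,D_{j-1}\ \le\ e^{-cL_j/k}D_{j-1}.$$

Hence $D(\mathbf g^T)-r\tau_T=D_T\le e^{-c}f(\mathbf\Omega)$. By (ii), $r\tau_T\le\varepsilon^2M\le\varepsilon^2f(\mathbf\Omega)$. ∎

**Theorem 1.** *On every instance of (MCC), ThresholdGreedy makes $O(n\log k\,\log_\kappa(\varepsilon^2/k))$ queries and returns $\mathbf g$ with*

$$f(\mathbf g)\ \ge\ \big(1-e^{-\kappa\gamma_d}-\varepsilon^2\big)f(\mathbf\Omega)\ \ge\ \big(1-e^{-\kappa\gamma_d\gamma_s}-\varepsilon\big)f(\mathbf\Omega).$$

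*Proof.* Fix a pass $j$. Every $\mathbf w\ge\mathbf g^{j-1}$ with $\mathbf w+\mathbf s\le\mathbf b$ satisfies

$$\gamma_d\Delta_{\mathbf s}(\mathbf w)\le\tau_j/\kappa.$$

For $j>1$ this is Lemma 1(b) for the preceding pass. For $j=1$ it follows from $\gamma_d\Delta_{\mathbf s}(\mathbf w)\le f(\mathbf s)\le M=\tau_1$.

Sum this bound along a path of unit increments from $\mathbf g^{j-1}$ to $\mathbf g^{j-1}\vee\mathbf\Omega$. By (1), we obtain $\gamma_dD(\mathbf g^{j-1})\le k\tau_j/\kappa$, which is (i) with $c=\kappa\gamma_d$. The stopping rule gives (ii), so Lemma 2 proves the first inequality. The second holds because $\gamma_s\le1$ and $\varepsilon^2\le\varepsilon$.

Finally, $\kappa^{T-1}\ge\kappa\varepsilon^2/k$, so there are at most $2+\log_\kappa(\varepsilon^2/k)$ passes. ∎

### 4.2 The FastGreedy Algorithm

**Description.** FastGreedy derives each threshold from the largest marginal gain currently available.

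> **Algorithm 2 (FastGreedy).** Set $\beta_0=1$ and $m_0=M/\kappa$. For $j=1,2,\dots$:
>
> 1. Let $m_j=\max\{\Delta_{\mathbf s}(\mathbf g):\mathbf g+\mathbf s\le\mathbf b\}$, or $0$ if no $s$ qualifies.
> 2. If $m_j>\kappa m_{j-1}$, set $\beta_j=\delta\beta_{j-1}$. Otherwise set $\beta_j=\beta_{j-1}$.
> 3. Run Pass$(\tau_j)$ with $\tau_j=\kappa\beta_jm_j$.
> 4. If $m_j<\varepsilon^2M/k$, return $\mathbf g$.

Note that $m_1=M$ and $\beta_1=1$.

**FastGreedy DR ratio.** Kuhnle et al. define $\beta^*$ as the smallest value of $\beta_j$ reached when step 4 is omitted. The actual run is an initial segment of that run, so $\beta_T\ge\beta^*$. We prove the guarantee with $\beta_T$, which the algorithm always knows when it stops.

**Lemma 3.** *Let $\gamma_d>0$ and $U=\lceil\log_\delta\gamma_d\rceil$. For every pass $j$, we have $\beta_j\ge\delta\gamma_d$ and $m_j\le M\kappa^{j-1}\gamma_d^{-U}$.*

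*Proof.* For $j\ge2$, Lemma 1(b) gives

$$\gamma_dm_j\le\tau_{j-1}=\kappa\beta_{j-1}m_{j-1}.$$

If $m_j>\kappa m_{j-1}$, this implies both $\beta_{j-1}>\gamma_d$ and $m_j\le\kappa m_{j-1}/\gamma_d$. So $\beta$ is lowered only while it exceeds $\gamma_d$. It therefore stays at least $\delta\gamma_d$ and is lowered at most $U$ times. At every other index, $m_j\le\kappa m_{j-1}$. Multiplying these bounds, starting from $m_1=M$, finishes the proof. ∎

**Performance ratio.**

**Theorem 2.** *On every instance of (MCC) with $\gamma_d>0$, FastGreedy returns $\mathbf g$ with*

$$f(\mathbf g)\ \ge\ \big(1-e^{-\kappa\beta_T\gamma_s}-\varepsilon^2\big)f(\mathbf\Omega)\ \ge\ \big(1-e^{-\kappa\beta^*\gamma_s}-\varepsilon\big)f(\mathbf\Omega).$$

*If $\gamma_d\ge\varepsilon$, it makes $O\big((\log_\delta\gamma_d\log_\kappa\gamma_d+\log_\kappa(\varepsilon^2/k))\,n\log k\big)$ queries.*

*Proof.* If pass $j$ is followed by another, then $m_j\ge\varepsilon^2M/k$. By Lemma 3, the algorithm therefore stops, with

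$$T\le2+\log_\kappa(\varepsilon^2/k)+\lceil\log_\delta\gamma_d\rceil\log_\kappa\gamma_d.$$

If $\gamma_d\ge\varepsilon$, dropping the ceiling changes this bound by at most $\log_\kappa\gamma_d\le\log_\kappa(\varepsilon^2/k)$. Each iteration makes $O(n\log k)$ queries, which gives the query bound.

Definition 2 and (1) give $\gamma_sD(\mathbf g^{j-1})\le km_j$. Multiplying by $\kappa\beta_T\le\kappa\beta_j$ yields (i) with $c=\kappa\beta_T\gamma_s$. Step 4 gives (ii), because $\tau_T\le m_T$. Now apply Lemma 2 and $\beta_T\ge\beta^*$. ∎

**Remark 1.** Kuhnle et al. also consider versions of the two ratios that are measured only along a run. Lemma 2 applies to such constants too. Let $m(\mathbf g)$ be the largest marginal gain available at $\mathbf g$. Suppose that $\gamma_d',\gamma_s'\ge0$ satisfy

$$\gamma_d'\,m(\mathbf g^{j-1})\le\tau_j/\kappa\qquad\text{and}\qquad\gamma_s'\,D(\mathbf g^{j-1})\le k\,m(\mathbf g^{j-1})$$

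at each pass of ThresholdGreedy. Then (i) holds with $c=\kappa\gamma_d'\gamma_s'$. For FastGreedy, the second inequality is the only property of $\gamma_s$ that we used.

## 5 Conclusions

Both guarantees come from one fact: each threshold is at least $c/k$ times the current gap. ThresholdGreedy obtains this with $c=\kappa\gamma_d$ from its preceding pass. FastGreedy obtains it with $c=\kappa\beta_T\gamma_s$ from the largest marginal gain. Lemma 2 turns the fact into a ratio whether or not the budget is exhausted.

## Appendix A: Tightness of Theorem 1

The proofs above do not use this appendix. The example adapts the usual tight instances for the greedy algorithm; compare Bian et al. (2017).

**Proposition 1.** *For every $\gamma\in(0,1]$ and $k\ge2$, there is an instance with $\gamma_d=\gamma$ and $f(\mathbf\Omega)\ge1-1/k$ on which ThresholdGreedy returns a value of at most $1-(1-\gamma/k)^k$, for all $\kappa$ and $\varepsilon$.*

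*Proof.* Let $S=\{a,s_1,\dots,s_k\}$, with $a$ treated first in each pass. Set $\mathbf b_a=k$ and $\mathbf b_{s_i}=1$. Write $x=\mathbf w_a$, $y=\sum_i\mathbf w_{s_i}$ and $q=1-\gamma/k$, and define

$$f(\mathbf w)=1-q^x\big(1-\varphi(y)\big),\qquad\varphi(0)=0,\qquad\varphi(y)=\frac{y-1+\gamma}{k}\quad(1\le y\le k).$$

The marginal gain of $a$ is $q^x(1-\varphi(y))\gamma/k$, which is non-negative and non-increasing in $\mathbf w$. The gain of an unused $s_i$ is $q^x\gamma/k$ if $y=0$, and $q^x/k$ otherwise. Hence $f$ is monotonic and $\gamma_d=\gamma$. Taking every $s_i$ gives the value $\varphi(k)\ge1-1/k$.

While $y=0$, all marginal gains are equal. After a pass treats $a$, either the budget is exhausted or, by (2), this common gain is below the threshold. So no $s_i$ is ever taken, and the output has value at most $1-q^k$. ∎

Letting $k\to\infty$ shows that ThresholdGreedy cannot guarantee more than $1-e^{-\gamma_d}$.
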